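# Stability and optimality of the square antiprism beyond Riesz energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kryvonos, Liehr and Taylor proved that for every $s>-2$ a square antiprism is the only minimizer of the Riesz $s$-energy of eight points on the sphere. We extend this theorem to every decreasing potential $v$ of the squared distance whose steepness $-dv''(d)/v'(d)$ is either positive and constant up to a fixed relative error, or at least $10^4$. We also strengthen it to a quadratic stability inequality, whose dependence on $s$ is optimal throughout $-2<s<\infty$. By a separate argument, we prove the eight-point conjecture of Cohn and Woo for all polynomials of degree at most four and for all sufficiently flat rescalings of a smooth, strictly completely monotonic potential.

## 1. Introduction and results

For a function $v$ on $(0,4]$ and a configuration $Y=(y_i)\in(\mathbb S^2)^N$, consider the energy
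$$E_v(Y)=\sum_{i<j}v(\|y_i-y_j\|^2),$$
where $v(0)=\lim_{d\downarrow0}v(d)$ may be infinite. The Riesz energy $E_s$ belongs to $v(d)=d^{-s/2}/s$ if $s\neq0$, and to $v(d)=-\frac12\log d$ if $s=0$.

For $N\in\{2,3,4,6,12\}$, one configuration minimizes $E_v$ for every completely monotonic $v$, that is, whenever $(-1)^kv^{(k)}\ge0$ for all $k$ [CK]. For other small $N$, the known results mostly concern Riesz energies. The Coulomb case $s=1$ was settled for five points by Schwartz [Sch], and recently for $7\le N\le11$ (see [Shen, KLT, XWX] and the references in [XWX]).

For $N=8$, Cohn and Woo [CW, Conjecture 14] predicted that a square antiprism is optimal for every completely monotonic potential. Kryvonos, Liehr and Taylor confirmed this for all Riesz energies with $s>-2$, and gave counterexamples to the general statement [KLT, Theorems 1.2 and 1.3]. We ask for which further potentials the antiprism is the unique minimizer.

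### 1.1. Optimality and stability

For $0<a<1$, let $r=\sqrt{1-a}$ and $h=\sqrt a$. The square antiprism $X(a)$ has the vertices
$$x_j=\Big(r\cos\frac{j\pi}4,\ r\sin\frac{j\pi}4,\ (-1)^jh\Big),\qquad j\in\mathbb Z/8.$$
Two configurations are *congruent* if they differ by an orthogonal map and a relabeling. We write $\operatorname{dist}(Y,X)$ for the minimum of $(\sum_j\|y_j'-x_j\|^2)^{1/2}$ over all $Y'$ congruent to $Y$.

**Theorem A** ([KLT, Theorem 1.2]). *For every $s>-2$, the function $a\mapsto E_s(X(a))$ has a unique critical point $a_s\in(0,1)$, and the minimizers of $E_s$ on $(\mathbb S^2)^8$ are exactly the configurations congruent to $X(a_s)$.*

**Definition 1.1.** A function $v\in C^2((0,4])$ is *admissible* if $v'<0$ on $(0,4)$. Its *steepness* is $q_v(d)=-dv''(d)/v'(d)$.

The Riesz potentials are, up to affine changes, the admissible functions of constant steepness, with $q_v=1+s/2$. The following theorem therefore contains Theorem A.

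**Theorem 1.2.** *There are absolute constants $\delta,c_0>0$ with the following property. Let $v$ be admissible, let $q>0$, and assume one of the conditions*

1. *$q\le q_v\le(1+\delta)q$ on $(0,4)$;*
2. *$q_v\ge q\ge10^4$ on $[1,4)$.*

*Then there is $a_v\in(0,1)$ such that every $Y\in(\mathbb S^2)^8$ satisfies*
$$E_v(Y)-E_v(X(a_v))\ \ge\ c_0\,q\,|v'(2-2a_v)|\,\operatorname{dist}(Y,X(a_v))^2.\tag{1.1}$$
*In particular, $X(a_v)$ is the unique minimizer of $E_v$ up to congruence. Under condition 2, one can take $c_0=10^{-11}$.*

Neither condition requires complete monotonicity. Condition 2 describes a convex cone and puts no upper bound on $q_v$, so $v$ need not resemble a power law.

Let $a_\infty=(2\sqrt2-1)/7$ and $\tau=2-2a_\infty$. For Riesz energies we obtain a quantitative form of Theorem A.

**Corollary 1.3.** *There is an absolute constant $c_1>0$ such that for all $s>-2$ and all $Y\in(\mathbb S^2)^8$,*
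$$E_s(Y)-E_s(X(a_s))\ge c_1(s+2)\,\tau^{-s/2}\operatorname{dist}(Y,X(a_s))^2.$$
*For every $s>-2$, the coefficient on the right is best possible up to an absolute factor.*

### 1.2. Quartic and flat potentials

Since $X(1/3)$ is a spherical $3$-design, it minimizes $E_v$ for every completely monotonic polynomial of degree at most three. Degree four is the first case in which the height must depend on the potential.

**Theorem 1.4.** *Let $v$ be a polynomial of degree four that is completely monotonic on $(0,4]$. Then $E_v$ has a unique minimizer on $(\mathbb S^2)^8$ up to congruence, and it is a square antiprism.*

**Theorem 1.5.** *Let $v\in C^4([0,1])$ satisfy $(-1)^kv^{(k)}(0)>0$ for $1\le k\le4$. For all sufficiently small $\varepsilon>0$, the eight-point energy of $d\mapsto v(\varepsilon d)$ has a unique minimizer up to congruence. It is a square antiprism $X(a_\varepsilon)$, and $a_\varepsilon\to1/3$ as $\varepsilon\to0$.*

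Table 1 lists some consequences. For its first row, note that the steepness of a sum is a weighted mean of the steepnesses of the summands.

| Potential | Steepness | Range covered |
|---|---|---|
| Positive combinations of Riesz potentials with exponents in $[s_1,s_2]$, $s_1>-2$ | in $[1+\frac{s_1}2,1+\frac{s_2}2]$ | $s_2+2\le(1+\delta)(s_1+2)$, or $s_1\ge2\cdot10^4$ |
| Gaussian $e^{-\lambda d}$ | $\lambda d$ | small $\lambda>0$, or $\lambda\ge10^4$ |
| Yukawa $e^{-\lambda\sqrt d}/\sqrt d$ | $\frac32+\frac{\lambda^2d}{2+2\lambda\sqrt d}$ | small $\lambda>0$, or $\lambda\ge2\cdot10^4$ |
| $(4-d)^n$, $n\in\mathbb N$ | $\frac{(n-1)d}{4-d}$ | $n=4$, or $n>3\cdot10^4$ |

*Table 1. Potentials whose unique minimizer is a square antiprism.*

### 1.3. Computer-assisted input and scope

Case 1 of Theorem 1.2, and hence Corollary 1.3, uses two computer-assisted results of [KLT]: Theorem A above and Theorem B in Section 5. Case 2 and Theorems 1.4 and 1.5 use neither. The numerical work in this paper consists of a few evaluations of elementary functions, and it has not been formalized.

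The constant $\delta$, the constant $c_0$ in case 1, and the threshold in Theorem 1.5 come from compactness and are not computed. The number $10^4$ is not optimized. Intermediate parameters in Table 1 are not settled here.

## 2. Notation and proof strategy

### 2.1. Notation

We put $\kappa_\pm=1\pm1/\sqrt2$, $\sigma=1+\sqrt2$ and $\rho=(1-a)/a$. As in [KLT], the pairs of vertices of $X(a)$ fall into four types.

| Type | Pairs | Inner product | Number of pairs |
|---|---|---|---|
| $A$ | $\{j,j+2\}$ | $t_A=a$ | 8 |
| $B$ | $\{j,j+4\}$ | $t_B=2a-1$ | 4 |
| $C$ | $\{j,j+1\}$ | $t_C=-a+(1-a)/\sqrt2$ | 8 |
| $D$ | $\{j,j+3\}$ | $t_D=-a-(1-a)/\sqrt2$ | 8 |

We set $d_\alpha=2-2t_\alpha$ and $t_{ij}=x_i\cdot x_j$. The set of the sixteen pairs of types $A$ and $C$ is denoted by $\mathcal C$.

We usually pass from $v$ to $\phi(t)=v(2-2t)$ and write $E_\phi(Y)=\sum_{i<j}\phi(y_i\cdot y_j)$. The steepness then equals $(1-t)\phi''/\phi'$. We also define
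$$L_\phi(a)=\frac18\frac{\mathrm d}{\mathrm da}E_\phi(X(a))=\phi'(t_A)+\phi'(t_B)-\kappa_+\phi'(t_C)-\kappa_-\phi'(t_D).$$
If $\phi''>0$, then $L_\phi$ is strictly increasing. The linear potential $t$ has energy $\frac12\|\sum_j y_j\|^2-4$, which every $X(a)$ minimizes.

Let $V$ be the space of tangent vectors $z=(z_j)$ of $(\mathbb S^2)^8$ at $X=X(a)$ that are orthogonal to the infinitesimal rotations. Given $Y$, we write
$$u=Y-X,\qquad \Delta_{ij}=y_i\cdot y_j-t_{ij},\qquad \ell_{ij}(z)=z_i\cdot x_j+x_i\cdot z_j.$$
We call $Y$ *aligned* with $X$ if $\|u\|=\operatorname{dist}(Y,X)$. In that case the tangential part of $u$ lies in $V$.

### 2.2. Proof strategy

Section 3 splits the energy near $X(a)$ into convexity terms and a stress term, and diagonalizes both by the Fourier transform on $\mathbb Z/8$. This splitting is the one underlying prestress stability [CoWh]. For the related notion of infinitesimal jamming, see [CJKT].

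Section 4 treats steep potentials. As in [KLT, Section 6.3], we first localize near the optimal packing. We do so through an explicit stability estimate for the packing problem, which does not refer to the potential. Stability estimates for other spherical codes appear in [BG].

Section 5 shows that the Riesz minimizers are nondegenerate for all $s>-2$, and also in a renormalized limit at $s=-2$. Together with Section 4, this compactifies the range of $s$, and Theorem 1.2 follows in Section 6.

Section 7 uses the fact that some nonzero quadratic function vanishes at any eight points of $\mathbb S^2$. Integrating its square is the classical proof that a $4$-design has at least nine points [DGS]. We turn this argument into a sharp energy bound. Evaluation spaces of quadratics are also used in the design classification of [CY].

## 3. The energy near a square antiprism

### 3.1. The stress identity

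Let $w_A,w_B,w_C,w_D$ be weights with
$$w_A+w_B=\kappa_+w_C+\kappa_-w_D.\tag{3.1}$$
Let $W=(w_{ij})$ be the corresponding circulant matrix with zero diagonal. Its eigenvalue at frequency $k$ is $\lambda_k=\sum_{m=1}^7w_{0m}\cos(km\pi/4)$, and (3.1) says that $\lambda_1=\lambda_4$. Hence $\Omega=W-\lambda_1I$ has the eigenvalues $\omega_k=\omega_{-k}$ given by
$$\omega_0=4(w_C+w_D),\qquad\omega_1=\omega_4=0,\qquad\omega_3=-2\sqrt2\,(w_C-w_D),$$
$$\omega_2=-4w_A+2w_C+2w_D=-4(w_C-w_B)-(2\sqrt2-2)(w_C-w_D).$$
We let $\Omega$ act on each of the three coordinates.

**Lemma 3.1.** *Every $Y$ satisfies $\sum_{i<j}w_{ij}\Delta_{ij}=\frac12\langle u,\Omega u\rangle$. If the weights are nonnegative, this is at least $-\sigma w_C\|u\|^2$.*

*Proof.* We have $\sum_{i<j}w_{ij}\,y_i\cdot y_j=\frac12\langle Y,\Omega Y\rangle+4\lambda_1$. The coordinates of $X$ have frequencies $\pm1$ and $4$, so $\Omega X=0$. This gives the identity. For nonnegative weights, every $\omega_k$ is at least $-2\sigma w_C$. ∎

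If $L_\phi(a)=0$, then $w_\alpha=\phi'(t_\alpha)$ satisfies (3.1), and so
$$E_\phi(Y)-E_\phi(X)=\sum_{i<j}\big[\phi(t_{ij}+\Delta_{ij})-\phi(t_{ij})-\phi'(t_{ij})\Delta_{ij}\big]+\tfrac12\langle u,\Omega u\rangle.\tag{3.2}$$
Thus $X$ is a critical point of $E_\phi$, with Hessian
$$H_\phi(z)=\sum_{i<j}\phi''(t_{ij})\,\ell_{ij}(z)^2+\langle z,\Omega z\rangle.$$

### 3.2. Fourier modes

An orthonormal tangent frame at $x_j$ is
$$\mathbf e_j=\big(-\sin\tfrac{j\pi}4,\cos\tfrac{j\pi}4,0\big),\qquad \mathbf n_j=\big(-h\cos\tfrac{j\pi}4,-h\sin\tfrac{j\pi}4,(-1)^jr\big).$$
The complexified tangent space is the orthogonal sum of the *modes* $k\in\mathbb Z/8$. Mode $k$ consists of the vectors
$$z_j=8^{-1/2}e^{\mathrm ikj\pi/4}(-\mathrm i\xi\,\mathbf e_j+\eta\,\mathbf n_j).$$
We put $\zeta=h\eta$. By cyclic symmetry, the forms below do not couple different modes. Their matrices in $(\xi,\eta)$ are real, and the modes $k$ and $-k$ are conjugate. It therefore suffices to consider real $\xi,\eta$ and $0\le k\le4$.

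Inserting the frame gives
$$\sum_j|\ell_{j,j+m}(z)|^2=4(1-a)\Big(\xi\sin\tfrac{m\pi}4\sin\tfrac{km\pi}8+\zeta\big(\cos\tfrac{m\pi}4-(-1)^m\big)\cos\tfrac{km\pi}8\Big)^2,$$
where each pair is counted twice if $m=4$. Moreover, $z$ has orthogonal components of frequencies $k+1$, $k-1$ and $k+4$, with squared norms $\frac12(\xi-\zeta)^2$, $\frac12(\xi+\zeta)^2$ and $\rho\zeta^2$. This yields Table 2.

| $k$ | $A$ | $B$ | $C$ | $D$ | $\langle z,\Omega z\rangle$ |
|---|---|---|---|---|---|
| 0 | $4\zeta^2$ | $8\zeta^2$ | $4\kappa_+^2\zeta^2$ | $4\kappa_-^2\zeta^2$ | $0$ |
| 1 | $2(\xi-\zeta)^2$ | $0$ | $\kappa_-(\xi+\sigma^2\zeta)^2$ | $\kappa_+(\xi+\sigma^{-2}\zeta)^2$ | $\frac{\omega_0}2(\xi+\zeta)^2+\frac{\omega_2}2(\xi-\zeta)^2+\omega_3\rho\zeta^2$ |
| 2 | $4\xi^2$ | $8\zeta^2$ | $(\xi+\sigma\zeta)^2$ | $(\xi-\zeta/\sigma)^2$ | $\frac{\omega_3}2(\xi-\zeta)^2+\omega_2\rho\zeta^2$ |
| 3 | $2(\xi+\zeta)^2$ | $0$ | $\kappa_+(\xi+\zeta)^2$ | $\kappa_-(\xi+\zeta)^2$ | $\frac{\omega_2}2(\xi+\zeta)^2$ |
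| 4 | $4\zeta^2$ | $8\zeta^2$ | $2\xi^2$ | $2\xi^2$ | $\omega_3(\xi^2+\zeta^2)+\omega_0\rho\zeta^2$ |

*Table 2. The sums $(1-a)^{-1}\sum\lvert\ell_{ij}(z)\rvert^2$ over the pairs of each type, and the stress term.*

The common kernel of the forms $\ell_{ij}$ is given by $\zeta=0$ in mode $0$ and by $\xi+\zeta=0$ in mode $3$ and its conjugate. It has dimension three, so it consists of the infinitesimal rotations.

**Lemma 3.2.** *The form $\sum_{\mathcal C}\ell_{ij}(z)^2$ is positive definite on $V$. If $1/4\le a\le1/3$, it is at least $\frac34\|z\|^2$ on $V$.*

*Proof.* The first claim is read off from columns $A$ and $C$. For the second, the inequality $4a(1-a)\ge3/4$ settles modes $0$ and $4$. In mode $1$, the two columns sum to at least $2\xi^2+11\zeta^2$. In mode $3$, orthogonality to the rotations gives $(\xi+\zeta)^2=(1+a)(\xi^2+\eta^2)$.

In mode $2$, put $m=3/(4-4a)$. We need $(4-m)\sigma^2a\ge m(5-m)$. This holds because $a\ge m/4$, and because $(4-m)\sigma^2\ge4(5-m)$ for $m\le9/8$. ∎

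The next lemma says that every small deformation shortens the pairs in $\mathcal C$ by a definite amount.

**Lemma 3.3.** *Let $0.26\le a\le0.27$, and let $Y$ be aligned with $X(a)$, with $R=\|u\|\le1/5$. Then the vector $\Delta^+=(\max(\Delta_{ij},0))_{\mathcal C}$ has Euclidean norm at least $R/37$.*

*Proof.* Write $u_j=z_j-\frac12\|u_j\|^2x_j$. Then $z\in V$ and $\|z\|^2\ge R^2-R^4/4$. Moreover,
$$\Delta_{ij}=\ell_{ij}(z)+u_i\cdot u_j-\tfrac12t_{ij}\big(\|u_i\|^2+\|u_j\|^2\big).$$
On $\mathcal C$ we have $|t_{ij}|\le0.27$. Since $\mathcal C$ is a $4$-regular graph,
$$\sum_{\mathcal C}\|u_i\|^2\|u_j\|^2\le\tfrac12R^4,\qquad\sum_{\mathcal C}\big(\|u_i\|^2+\|u_j\|^2\big)^2\le4R^4.$$
By Lemma 3.2, the vector $\Delta=(\Delta_{ij})_{\mathcal C}=\Delta^+-\Delta^-$ therefore satisfies $\|\Delta\|\ge0.86R-0.98R^2$.

Now apply Lemma 3.1 with $(w_A,w_B,w_C,w_D)=(\kappa_+,0,1,0)$. As $8\kappa_+^2+8<5.6^2$, we get
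$$\|\Delta^-\|\le\sum_{\mathcal C}w_{ij}\Delta_{ij}^-\le\sum_{\mathcal C}w_{ij}\Delta^+_{ij}+\sigma R^2\le5.6\|\Delta^+\|+2.42R^2.$$
Hence $6.6\|\Delta^+\|\ge0.86R-3.4R^2\ge0.18R$. ∎

## 4. Steep potentials

### 4.1. Almost optimal packings

Let $\mu(Y)=\max_{i<j}y_i\cdot y_j$ and $P=X(a_\infty)$. In $P$ we have $t_A=t_C=a_\infty$. Schütte and van der Waerden [SW] proved that $\mu(Y)\ge a_\infty$ for every configuration of eight points. We fix $\varepsilon_0=1/4000$.

**Proposition 4.1.** *If $\mu(Y)\le a_\infty+\varepsilon_0$, then $\operatorname{dist}(Y,P)\le148\,(\mu(Y)-a_\infty)$.*

The proof is a quantitative version of the contact graph and angle counting methods of [SW] and Robinson [Rob]. See [MT, KKLS] for background on contact graphs and their stresses.

*Proof.* If $\operatorname{dist}(Y,P)\le1/5$, the claim follows from Lemma 3.3, because $\|\Delta^+\|\le4(\mu(Y)-a_\infty)$.

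It remains to exclude larger distances. Let $Y$ minimize $\mu$ on the compact set $\{\operatorname{dist}(\cdot,P)\ge1/5\}$, and suppose that $t=\mu(Y)\le a_\infty+\varepsilon_0$. Since $148\varepsilon_0<1/5$, we have $\operatorname{dist}(Y,P)>1/5$. Thus $Y$ is a local minimizer of $\mu$.

Put $\vartheta=\arccos t$. Let $\alpha=\arccos\frac t{1+t}$ be the angle of the equilateral triangle of side $\vartheta$, and let $\beta_*=2\pi-3\alpha$. For $t\in[a_\infty,a_\infty+\varepsilon_0]$ we have
$$\frac{2\pi}5<\vartheta<\frac\pi2,\qquad1.3620<\alpha<1.3622,\qquad\Big|\frac{\mathrm d\alpha}{\mathrm dt}\Big|\le0.65,\qquad\Big|\frac{\mathrm d\vartheta}{\mathrm dt}\Big|\le1.04.$$

**Step 1.** We construct a tiling of the sphere by triangles and rhombi. No tangent vector at $Y$ strictly decreases all the inner products that equal $t$ to first order. By Gordan's theorem, these pairs carry nonnegative weights, not all zero, whose weighted unit tangent vectors sum to zero at each point. Let $G$ be a connected component of the graph formed by the pairs of positive weight, drawn with geodesic arcs.

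Arcs of minimal length do not cross, and the balance condition bounds the angle between consecutive edges by $\pi$. Each face of $G$ is therefore convex and has perimeter at most $2\pi$. Since $5\vartheta>2\pi$, it is an equilateral triangle or a rhombus. Every point of such a face is at distance less than $\vartheta$ from one of its vertices, so $G$ contains all eight points. All angles are at least $\alpha>2\pi/5$, so every degree is at most four.

If one angle of a rhombus is $\beta$, the other is $\chi(\beta)=2\arctan\big(t^{-1}\cot\frac\beta2\big)$. We have $\chi(\alpha)=2\alpha$ and $\chi(2\alpha)=\alpha$, so all angles of $G$ lie in $[\alpha,2\alpha]$. Furthermore,
$$\partial_\beta\chi=-\frac{\sin\chi}{\sin\beta}=-\frac t{\cos^2\frac\beta2+t^2\sin^2\frac\beta2},\qquad\partial_t\chi=-\frac{\sin\chi}t.\tag{4.1}$$
Thus $\chi$ is strictly concave in $\beta$, and both derivatives have modulus at most $1/t<3.83$.

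**Step 2.** We show that the angles $\beta$ at all corners of all faces satisfy
$$\sum_{\rm corners}\operatorname{dist}\big(\beta,\{\alpha,\beta_*,2\alpha\}\big)\le528\,\varepsilon_0=0.132.\tag{4.2}$$
Let $g(\beta)=\beta+\chi(\beta)-3\alpha$. This function is concave and vanishes at $\alpha$ and $2\alpha$. Its sum over the corners of an $n$-gon of $G$ is twice the angle sum minus $6(n-2)\alpha$. By Euler's formula, the numbers $n-2$ add up to $12$, and hence
$$\sum_{\rm corners}g(\beta)=32\pi-72\alpha.$$

Let $\hat g$ be the piecewise linear interpolant of $g$ at $\alpha,\beta_*,2\alpha$. The angles at a vertex lie in the polytope given by $\alpha\le\beta_i\le2\alpha$ and $\sum\beta_i=2\pi$. At an extreme point, all angles but one belong to $\{\alpha,2\alpha\}$. The last one is congruent to $2\pi$ modulo $\alpha$, so it equals $\beta_*$. As $\hat g$ is concave, its sum at each vertex is at least $g(\beta_*)$. Consequently,
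$$\sum_{\rm corners}(g-\hat g)(\beta)\le32\pi-72\alpha-8g(\beta_*)=8\big(\beta_*-\chi(\beta_*)\big).\tag{4.3}$$
The difference $\beta_*-\chi(\beta_*)$ vanishes at $t=a_\infty$, where $\beta_*$ is the angle of the squares of $P$. By (4.1) and $\sin\beta_*>0.8$, its derivative in $t$ has modulus at most $1.95\cdot2.25+3.83<8.25$. So the right side of (4.3) is at most $66\varepsilon_0$.

At the midpoints of $[\alpha,\beta_*]$ and $[\beta_*,2\alpha]$, the function $g-\hat g$ takes the values
$$\chi(\pi-\alpha)-\alpha-\tfrac12\chi(\beta_*)\qquad\text{and}\qquad\chi(\pi-\tfrac\alpha2)-\tfrac\alpha2-\tfrac12\chi(\beta_*).$$
For $t=a_\infty$ these are $0.0575\ldots$ and $0.091\ldots$, and their derivatives in $t$ have modulus less than $14$. Both therefore exceed $0.054$. The two intervals have half-length less than $0.42$, and $g-\hat g$ is concave on each of them. It follows that $(g-\hat g)(\beta)\ge\frac18\operatorname{dist}(\beta,\{\alpha,\beta_*,2\alpha\})$, which proves (4.2).

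**Step 3.** We identify $G$ with a subgraph of the contact graph of $P$. Round each angle to the nearest of $\alpha,\beta_*,2\alpha$. These three numbers are more than $0.52$ apart.

Suppose that $n$ angles at a vertex are rounded to $\beta_*$. Clearly $n\le3$, and by (4.2) the number $(n-1)\beta_*$ is within $0.132$ of $\alpha\mathbb Z$. Both $\beta_*$ and $2\beta_*$ are at distance more than $0.3$ from $\alpha\mathbb Z$. Hence $n=1$, and the other rounded angles at the vertex sum to $3\alpha$.

Each angle of a rhombus occurs twice in (4.2). Its two rounded angles $b,b'$ therefore satisfy $|b'-\chi(b)|\le3.83\cdot0.066<0.26$. Since $|\chi(\beta_*)-\beta_*|<0.01$, either $b=b'=\beta_*$ or $\{b,b'\}=\{\alpha,2\alpha\}$. Cut each rhombus of the second kind along the diagonal joining its corners of rounded angle $2\alpha$.

Every vertex now lies on one quadrilateral and three triangles. So there are two disjoint quadrilaterals. Each remaining edge joins one to the other, since the diagonals of a quadrilateral run inside it. At each vertex, the middle triangle thus has its base on the other quadrilateral. The triangles therefore form an alternating band, and the tiling is combinatorially that of $P$.

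**Step 4.** We compare $Y$ with $P$. The corners of $G$, drawn on $P$, are the rounded angles evaluated at $t=a_\infty$. Changing $t$ to $a_\infty$ changes the rounded angles at one vertex by at most $6\cdot0.65\,\varepsilon_0$ in total. By (4.2), the corners in the two drawings differ by at most $560\varepsilon_0$ in total.

Choose a rooted spanning tree of $G$. After an orthogonal map, the two drawings have the same root, the same direction of one edge at the root, and the same orientation. At each vertex the signed angle differences sum to zero. So the angle between any two edges at that vertex changes by at most half the sum of the absolute differences there.

Changing one angle or one length along a path by $\theta$ moves the end of the path by at most $|\theta|$. Each of the seven other points is therefore within $(280+7\cdot1.04)\varepsilon_0<288\varepsilon_0$ of its position in $P$. This gives $\operatorname{dist}(Y,P)\le288\sqrt7\,\varepsilon_0<1/5$, a contradiction. ∎

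### 4.2. The energy inequality

**Proposition 4.2.** *Under condition 2 of Theorem 1.2, inequality (1.1) holds with $c_0=10^{-11}$.*

*Proof.* Normalize $\phi(-1)=0$, so that $\phi\ge0$. The hypothesis says that $d^q|v'(d)|$ is nonincreasing on $[1,4)$. It also shows that $\phi$ is convex on $[-1,1/2]$, and that $\phi''\ge\frac43q\phi'$ on $[1/4,1/2]$. Write $w_\alpha=\phi'(t_\alpha)$.

At $a=a_\infty$ we have $w_A=w_C$ and $w_B\le2^{-q}w_A$, so $L_\phi<0$. At $a=a_\infty+5\cdot10^{-5}$ we have $t_A-t_C>10^{-4}$ and hence $w_A>2w_C$, so $L_\phi>0$. Fix a zero $a$ of $L_\phi$ between these values and put $X=X(a)$. Then $w_C\le w_A\le2w_C$ and $\|X-P\|<10^{-3}$.

First let $\mu(Y)\le a_\infty+\varepsilon_0$, and align $Y$ with $X$. Proposition 4.1 gives $R=\operatorname{dist}(Y,X)<0.04$. All inner products are less than $1/2$, so every bracket in (3.2) is nonnegative. For a pair in $\mathcal C$, the bracket is at least $\frac23qw_C(\Delta_{ij}^+)^2$. Lemmas 3.1 and 3.3 now give
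$$E_\phi(Y)-E_\phi(X)\ge\Big(\frac{2q}{3\cdot37^2}-\sigma\Big)w_CR^2\ge10^{-4}qw_AR^2.$$
In particular, $E_\phi(X)\le E_\phi(P)\le28\phi(a_\infty)$.

Now let $\mu(Y)>a_\infty+\varepsilon_0$, and put $\theta=1-2\varepsilon_0/\tau$. Then
$$\phi(a_\infty+\varepsilon_0)=\int_{\theta\tau}^4|v'|\ge\theta\int_\tau^4|v'(\theta x)|\,\mathrm dx\ge\theta^{1-q}\phi(a_\infty)\ge e^{3.38}\phi(a_\infty)\ge29\,\phi(a_\infty).$$
Taylor's formula at $a$ gives $\phi(a_\infty+\varepsilon_0)\ge\frac23qw_A(2\cdot10^{-4})^2$. Since $\operatorname{dist}(Y,X)^2\le32$, we conclude that
$$E_\phi(Y)-E_\phi(X)\ge\tfrac1{29}\phi(a_\infty+\varepsilon_0)\ge10^{-11}qw_A\operatorname{dist}(Y,X)^2.$$
As $w_A=2|v'(2-2a)|$, the proposition follows. ∎

## 5. Nondegeneracy of the Riesz minimizers

For $q>0$, define $\Phi_q$ by $\Phi_q(-1)=0$ and $\Phi_q'(t)=\big(\frac{1-t}2\big)^{-q}$. Up to an affine change, this is the Riesz potential with $s=2q-2$. Define $\psi_q$ by $\Phi_q=1+t+2q\psi_q$. As $q\downarrow0$, the functions $\psi_q$ converge uniformly on $[-1,1]$ to
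$$\psi_0(t)=\frac12\int_{-1}^t\log\frac2{1-x}\,\mathrm dx.$$
We set $\Phi_0=t+2\psi_0$.

We call $\phi$ *stable* if $\phi''>0$ on $(-1,1)$, some $X(a)$ is the unique minimizer of $E_\phi$ up to congruence, and $H_\phi$ is positive definite on $V$. This section proves the following statement.

**Proposition 5.1.** *The potential $\Phi_q$ is stable for every $q\ge0$.*

### 5.1. The range $q\ge1$

By Theorem A, only the Hessian has to be examined. Put $c=d_C/d_A=\kappa_-+2/\rho$, so that $d_D/d_A=c+\sqrt2$. The equation $L_{\Phi_q}(a)=0$ reads
$$f_c(q):=1+2^{-q}-\kappa_+c^{-q}-\kappa_-(c+\sqrt2)^{-q}=0.$$

**Lemma 5.2.** *For $q\ge1$, the solution satisfies $1<c<1.23$. Moreover, $c>1.18$ if $q\le2$, $c>1.12$ if $q\le4$, and $c^q>1.6$ if $q\ge4$.*

*Proof.* The equation implies $c^q(1+2^{-q})>\kappa_+$. This gives $c>1$ and the last claim.

Now fix $c\in(1,1.23]$. As a sum of four exponentials, $f_c$ has at most three real zeros, counted with multiplicity. One of them is $0$. Another is less than $-1$, because $f_c(-1)=4-\sqrt2-2c>0$ and $f_c(-\infty)=-\infty$. So $f_c$ has at most one positive zero, and $f_c(+\infty)=1$.

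Direct evaluation gives $f_{1.23}(1)>0.001$, $f_{1.18}(2)<-0.01$ and $f_{1.12}(4)<-0.02$. Since $f_c(q)$ increases with $c$ for $q>0$, the remaining claims follow. ∎

Let $K_\alpha=(1-a)\Phi_q''(t_\alpha)=qw_\alpha d_A/d_\alpha$. In each mode, the Hessian is the last column of Table 2 plus the other four columns weighted by $K_A,\dots,K_D$. We have
$$2<\rho<2\sqrt2,\qquad\kappa_-K_C\ge\tfrac15w_C,\qquad2K_A+\tfrac12\omega_2\ge w_C.\tag{5.1}$$

**Modes 0 and 3.** Positivity on $V$ follows from Table 2 and (5.1).

**Mode 4.** The coefficient of $\zeta^2$ is positive because $\rho\omega_0+\omega_3>0$. The function $\Phi_q''$ is strictly convex and $t_C-t_D=\sqrt2(1-a)$. The trapezoidal rule therefore gives $w_C-w_D<(K_C+K_D)/\sqrt2$. This says that the coefficient of $\xi^2$ is positive.

**Mode 1.** By (5.1), the Hessian is at least $w_C$ times
$$2(\xi+\zeta)^2+(\xi-\zeta)^2+\tfrac15(\xi+\sigma^2\zeta)^2-8\zeta^2.$$
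This form has diagonal entries $3.2$ and $1.79\ldots$ and off-diagonal entry $2.16\ldots$, so it is positive definite.

**Mode 2.** Put $x=c/(c+\sqrt2)$ and $y=c/2$. Lemma 5.2 gives $4K_A/K_C=4c^{q+1}>5.56$. We drop column $D$, divide by $K_C$ and use the second formula for $\omega_2$. This leaves the lower bound
$$5.56\,\xi^2+(\xi+\sigma\zeta)^2-\beta(\xi-\zeta)^2-\gamma\zeta^2,\tag{5.2}$$
where
$$\beta=\sqrt2\,c\,\frac{1-x^q}q,\qquad\gamma=\frac{2c}{c-\kappa_-}\cdot\frac{4(1-y^q)+(2\sqrt2-2)(1-x^q)}q-4cy^q.$$
The set of pairs $(\beta,\gamma)$ for which (5.2) is positive definite is convex, and it is preserved when either entry decreases. For $\beta<6.56$ it is described by
$$(6.56-\beta)(\sigma^2-\beta-\gamma)>(\sigma+\beta)^2.$$
It therefore contains the three pairs
$$(0.95,\,2.78),\qquad(0.70,\,3.22),\qquad(0.44,\,3.42).\tag{5.3}$$

For $q\ge4$ we have $\beta\le1.23\sqrt2/4<0.44$ and $\gamma\le2+\sqrt2<3.42$, as required.

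Next let $q\in[q_1,2q_1]$, where $(q_1,c_*)=(1,1.18)$ or $(2,1.12)$. We bound $\beta$ and $\gamma$ from above by three replacements:

- the leading factor $c$ in $\beta$ becomes $1.23$;
- every other $c$, including those in $x$ and $y$, becomes $c_*$;
- the last $y^q$ in $\gamma$ becomes its tangent $y^{q_1}\big(1+(q-q_1)\log y\big)$.

The resulting bounds are convex in $q$, since $(1-x^q)/q=\int_x^1\theta^{q-1}\,\mathrm d\theta$. So it suffices to evaluate them at the endpoints. Rounded upwards, the values are:

| Interval | Left endpoint | Right endpoint |
|---|---|---|
| $[1,2]$ | $(0.9483,\ 2.7796)$ | $(0.6898,\ 3.0271)$ |
| $[2,4]$ | $(0.6999,\ 3.2157)$ | $(0.4183,\ 3.2057)$ |

Each of them is dominated by a pair in (5.3). This proves Proposition 5.1 for $q\ge1$.

### 5.2. The range $0<q<1$

Here we use the polynomial bound behind Theorem A.

**Theorem B** ([KLT, Propositions 4.5 and 6.7]). *Let $0<q<1$ and $a=a_{2q-2}$. Then $t_A,t_B,t_C,t_D$ are distinct. Let $J_q$ be the polynomial of degree at most $12$ that interpolates $\psi_q$ with multiplicity five at $-1$ and multiplicity two at each $t_\alpha$. Then $E_{J_q}(Y)\ge E_{\psi_q}(X(a))$ for every $Y\in(\mathbb S^2)^8$.*

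Put $\Pi(t)=(1+t)^5\prod_\alpha(t-t_\alpha)^2$. Since $\psi_q^{(13)}\ge2^{-13}\,11!$, the Hermite remainder formula and Theorem B give
$$E_{\psi_q}(Y)-E_{\psi_q}(X(a))\ge\frac{2^{-13}}{156}\sum_{i<j}\Pi(y_i\cdot y_j).\tag{5.4}$$
Each $t_\alpha$ is a double zero of $\Pi$ with $\Pi''(t_\alpha)>0$. By Lemma 3.2, the Hessian of $E_{\psi_q}$ is therefore positive definite on $V$. Adding the linear potential preserves this property. Together with Theorem A, this shows that $\Phi_q$ is stable.

### 5.3. The endpoint $q=0$

The function
$$2L_{\psi_0}(a)=\kappa_+\log d_C+\kappa_-\log d_D-\log d_A-\log d_B$$
is less than $-0.003$ at $a=0.327$ and greater than $0.002$ at $a=0.328$. Let $a$ be its zero. By monotonicity, $a_{2q-2}\to a$ as $q\downarrow0$, so (5.4) also holds for $q=0$. As before, the Hessian of $E_{\Phi_0}$ is positive definite on $V$.

Furthermore, $X(a)$ minimizes $E_{\Phi_0}$. Every minimizer has centroid zero, and all its inner products are zeros of $\Pi$. The next lemma thus completes the proof of Proposition 5.1.

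**Lemma 5.3.** *Let $0.327<a<0.328$. If $\sum_jy_j=0$ and $y_i\cdot y_j\in\{-1,t_A,t_B,t_C,t_D\}$ for all $i\ne j$, then $Y$ is congruent to $X(a)$.*

*Proof.* We have $t_B\in(-0.346,-0.344)$, $t_C\in(0.147,0.149)$ and $t_D\in(-0.804,-0.802)$. No sum $t_\alpha+t_\beta$ vanishes. As in [KLT, Proposition 5.1], this excludes antipodal pairs, because a third point would have opposite inner products with the two points of such a pair.

Fix a point of $Y$, and let $n_\alpha$ be the number of points having inner product $t_\alpha$ with it. Then $\sum n_\alpha=7$ and $\sum n_\alpha d_\alpha=16$, just as in $X(a)$. With $\gamma=d_C/d_A-1\in(0.264,0.270)$, these equations give
$$(n_B-1)+\sqrt2\,(n_D-2)=\gamma\,(4-n_C-n_D).$$
Comparing signs shows that $n_D\le3$. The distances of $\gamma,2\gamma,3\gamma,4\gamma$ to $\mathbb Z$ lie in $(0.26,0.27)$, $(0.46,0.48)$, $(0.19,0.21)$ and $(0.05,0.08)$, respectively. Those of $\sqrt2$ and $2\sqrt2$ are $0.41\ldots$ and $0.17\ldots$. It follows that $(n_A,n_B,n_C,n_D)=(2,1,2,2)$.

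The pairs with inner product $t_D$ thus form disjoint cycles. For consecutive points $y_0,y_1,y_2,y_3$ of a cycle, we have $(y_0+y_2)\cdot y_1=2t_D$. The Cauchy–Schwarz inequality gives $y_0\cdot y_2\ge2t_D^2-1>t_C$, and so $y_0\cdot y_2=t_A$. Similarly, $(y_0+y_3)\cdot(y_1+y_2)=2(t_A+t_D)$ gives
$$1+y_0\cdot y_3\ge\frac{(t_A+t_D)^2}{1+t_D}=1+t_C.$$
Hence there is no cycle of length three or four, and the graph is a single $8$-cycle. By the counts above, points at distance $1,2,3,4$ along it have inner products $t_D,t_A,t_C,t_B$. This is the Gram matrix of $(x_{3j})_{j\in\mathbb Z/8}$. ∎

## 6. Proofs of Theorem 1.2 and Corollary 1.3

**Lemma 6.1.** *Let $\phi$ be stable, with minimizer $X(a)$. Let $\phi_n$ be nondecreasing functions that converge to $\phi$ in $C^2$ on compact subsets of $[-1,1)$. Then there are $c>0$ and $a_n\to a$ such that, for all large $n$ and all $Y$,*
$$E_{\phi_n}(Y)-E_{\phi_n}(X(a_n))\ge c\operatorname{dist}(Y,X(a_n))^2.$$

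*Proof.* The function $L_\phi$ changes sign at $a$, so $L_{\phi_n}$ has zeros $a_n\to a$. Suppose that the claim fails. Along a subsequence, we then find $Y_n$ aligned with $X_n=X(a_n)$ such that $R_n=\|Y_n-X_n\|>0$ and
$$E_{\phi_n}(Y_n)-E_{\phi_n}(X_n)\le o(1)R_n^2.$$
We may assume that $Y_n\to Y$ and $(Y_n-X_n)/R_n\to z$.

By monotonicity, $\liminf\phi_n(t_n)\ge\phi(1)$ whenever $t_n\to1$. Hence $E_\phi(Y)\le E_\phi(X(a))$, and uniqueness gives $R_n\to0$. Thus $z$ is a unit vector in $V$. Dividing (3.2) by $R_n^2$ and passing to the limit gives $H_\phi(z)\le0$, which contradicts stability. ∎

*Proof of Theorem 1.2.* Proposition 4.2 covers condition 2, and also condition 1 when $q\ge10^4$. Suppose that the theorem is false. Then there are $v_n$ and $q_n<10^4$ that satisfy condition 1 with $\delta=1/n$, and for which (1.1) with $c_0=1/n$ fails for every choice of the height.

Normalize $\phi_n(-1)=0$ and $\phi_n'(-1)=1$. Then, uniformly in $t$,
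$$\frac{\phi_n''(t)}{\phi_n'(t)}=\frac{q_n(1+O(1/n))}{1-t},\qquad\log\phi_n'(t)=q_n(1+O(1/n))\log\frac2{1-t}.$$
We may assume that $q_n\to q\in[0,10^4]$.

If $q>0$, then $\phi_n\to\Phi_q$ locally in $C^2$. Proposition 5.1 and Lemma 6.1 give a quadratic lower bound with a fixed constant. Since $q_n\phi_n'(a_n)$ is bounded, this is a contradiction.

If $q=0$, the nondecreasing functions $\tilde\phi_n=t+(\phi_n-1-t)/q_n$ converge to $\Phi_0$ locally in $C^2$. We have $\phi_n=q_n\tilde\phi_n+(1-q_n)t+1$, and every antiprism minimizes the energy of $t$. Proposition 5.1 and Lemma 6.1 therefore give
$$E_{\phi_n}(Y)-E_{\phi_n}(X(a_n))\ge c\,q_n\operatorname{dist}(Y,X(a_n))^2.$$
Since $\phi_n'(a_n)\to1$, this is again a contradiction. ∎

*Proof of Corollary 1.3.* Put $q=1+s/2$, so that $|v'(d)|=\frac12d^{-q}$. For $q\ge1$, Lemma 5.2 and (3.1) give $1<(d_C/d_A)^q\le2$. Then $d_A<\tau<d_C$, and hence $\tau^{-q}\le d_A^{-q}\le2\tau^{-q}$. For $q\le1$, Section 5.3 shows that $a_s$ stays in a compact subset of $(0,1)$. In both cases $d_A^{-q}$ is comparable to $\tau^{-q}$, and the inequality follows from (1.1).

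The same estimates bound the second derivative of $a\mapsto E_s(X(a))$ at $a_s$ by an absolute multiple of $q\tau^{-q}$. Comparing the smallest inner products gives $\operatorname{dist}(X(a),X(a_s))\ge\frac12\kappa_-|a-a_s|$. Taking $Y=X(a)$ with $a\to a_s$ shows that the coefficient is optimal. ∎

## 7. Quartic and flat potentials

### 7.1. A vanishing quadratic

We use the $L^2$ inner product of the normalized measure on $\mathbb S^2$. We write $f_k$ for the harmonic component of degree $k$ of a function $f$, and $P_k$ for the Legendre polynomials. For a point $p=(p_1,p_2,p_3)$, put $w=p_1+\mathrm ip_2$. Define
$$m_k(Y)(p)=\frac{2k+1}8\sum_jP_k(y_j\cdot p).$$
The average of a polynomial $f$ over $Y$ is $\int f+\sum_{k\ge1}\langle m_k(Y),f\rangle$. If $\phi=\sum_k(2k+1)M_kP_k$, then $E_\phi=32\sum_{k\ge1}M_k\|m_k\|^2+\text{const}$.

In degrees at most four, averaging over $X(a)$ agrees with averaging over the two circles $p_3=\pm h$. Thus $X(a)$ has
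$$m_1=m_3=0,\qquad m_2=5P_2(h)P_2(p_3),\qquad m_4=9P_4(h)P_4(p_3).\tag{7.1}$$

**Lemma 7.1.** *If $Y$ lies on the circles $p_3=\pm h$ and satisfies (7.1), then $Y$ is congruent to $X(a)$.*

*Proof.* Since $m_1=0$, each circle carries four points. The sums of $(p_3\pm h)w^k$ over $Y$ vanish for $k=1,2,3$, so the points on each circle form a square. The sum of $w^4$ vanishes as well, so the relative angle of the squares is $\pi/4$. ∎

The polynomials of degree at most two on $\mathbb S^2$ form a space of dimension nine. For each $Y$, some $Q$ in this space with $\|Q\|=1$ therefore vanishes on $Y$. Averaging $Q^2$ over $Y$ gives
$$\sum_{k=1}^4\big\langle m_k(Y),(Q^2)_k\big\rangle=-1.\tag{7.2}$$

We also need two facts about a harmonic $g(p)=p^{\mathsf T}Tp$ of degree two. The orthogonal invariants of the traceless symmetric matrix $T$ are generated by $\operatorname{tr}T^2$ and $\operatorname{tr}T^3$. So every quartic invariant is a multiple of $\|g\|^4$, and $P_2^2=\frac15+\frac27P_2+\frac{18}{35}P_4$ gives
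$$\|(g^2)_2\|^2=\tfrac{20}{49}\|g\|^4,\qquad\|(g^2)_4\|^2=\tfrac{36}{49}\|g\|^4.\tag{7.3}$$
Likewise, $\int g^3$ is a nonzero multiple of $\operatorname{tr}T^3$. For fixed $\|g\|$, its modulus is largest exactly when $T$ has a double eigenvalue, that is, when $g$ is zonal.

### 7.2. Quartic potentials

*Proof of Theorem 1.4.* The polynomial $\phi$ is a nonnegative combination of the powers $(1+t)^n$ with $n\le4$, and these have nonnegative Legendre coefficients. For $(1+t)^4$ we have $M_1:M_2:M_3:M_4=84:36:9:1$. After scaling, we may therefore assume that $M_4=1$, $M_2\ge36$ and $M_1,M_3\ge9$. Put
$$I(Y)=\sum_{k=1}^4M_k\|m_k(Y)\|^2,\qquad N(Q)=\sum_{k=1}^4\frac{\|(Q^2)_k\|^2}{M_k},\qquad N_*=\max_{\|Q\|=1}N(Q),$$
where $Q$ has degree at most two. By (7.2) and the Cauchy–Schwarz inequality, $I(Y)\ge1/N_*$. In case of equality, the quadratic $Q$ in (7.2) is a maximizer and
$$m_k(Y)=-\frac{(Q^2)_k}{N_*M_k},\qquad1\le k\le4.\tag{7.4}$$

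**Step 1.** We show that every maximizer is even. Write $Q=Q_{\rm ev}+l$ with $l$ linear and $Q_{\rm ev}=g+b$, where $g$ is a harmonic of degree two and $b\in\mathbb R$. Put $S=\|Q_{\rm ev}\|^2$ and $L=\|l\|^2$.

Since $\max l^2=3L$, the odd part $2lQ_{\rm ev}$ of $Q^2$ has squared norm at most $12LS$. Moreover, $\|(l^2)_2\|=2L/\sqrt5\le L$, and (7.3) gives $\|(Q_{\rm ev}^2)_2\|\le2S$. Hence
$$N(Q)\le N_*S^2+\tfrac{12}9LS+\tfrac1{36}(4LS+L^2)=N_*S^2+\tfrac{13}9LS+\tfrac1{36}L^2.$$
By (7.3), we have $N_*\ge36/49>13/18$. So $N(Q)<N_*(S+L)^2$ unless $L=0$.

**Step 2.** We determine the shape of a maximizer. For $Q=g+b$,
$$N(Q)=\tfrac{36}{49}\|g\|^4+\frac1{M_2}\Big(\tfrac{20}{49}\|g\|^4+4b\int g^3+4b^2\|g\|^2\Big).$$
For $Q=P_2(p_3)+b$, this becomes
$$\frac{N(Q)}{\|Q\|^4}=\frac{36/49+20(b+1/7)^2/M_2}{(1+5b^2)^2}.\tag{7.5}$$
The derivative of (7.5) at $b=0$ is positive, and all harmonics $g$ give the same quotient when $b=0$. A maximizer therefore has $b\ne0$, and clearly $g\neq0$. Consequently $g$ is zonal and $b\int g^3>0$.

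Up to a rotation and a factor, a maximizer is thus $P_2(p_3)+b$ with $b>0$. For $b\ge1/2$, the numerator in (7.5) is at most $(36+45b^2)/49$, so the quotient is less than $36/49$. Hence $b<1/2$, and $Q$ is a multiple of $p_3^2-a$ with $a=(1-2b)/3\in(0,1/3)$.

**Step 3.** We show that $X(a)$ attains the bound. For this maximizer $Q$, consider the functional
$$\mathcal L(f)=\int f-\sum_{k=1}^4\frac{\langle(Q^2)_k,f\rangle}{N_*M_k}$$
on polynomials of degree at most four. The Lagrange condition for the maximum says that $\mathcal L(Qf)=0$ whenever $\deg f\le2$. Hence $\mathcal L(1)=1$, $\mathcal L(p_3^2)=a$ and $\mathcal L(p_3^4)=a^2$.

The functional is invariant under rotations about the third axis and under $p_3\mapsto-p_3$. It is therefore the average over the circles $p_3=\pm\sqrt a$. This means that $X(a)$ satisfies (7.4), and so $I(X(a))=1/N_*$.

Every minimizer $Y$ now gives equality. After a rotation, it lies on two such circles and has the moments of the corresponding $X(a)$. By Lemma 7.1, it is congruent to $X(a)$. Finally, $a$ is unique because $\phi''>0$ on $(-1,1)$. ∎

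### 7.3. An extremal problem for designs

In the flat limit, the first three moments are forced to vanish. By (7.3), all harmonics $g$ then give the same bound, so the equality case needs another argument.

**Proposition 7.2.** *If $Y\in(\mathbb S^2)^8$ satisfies $m_1=m_2=m_3=0$, then $\|m_4\|\ge7/6$. Equality holds if and only if $Y$ is congruent to $X(1/3)$.*

*Proof.* Averaging $Qf$ over $Y$ for $\deg f\le1$ shows that the vanishing quadratic $Q$ is a harmonic $g$ of degree two. The bound follows from (7.2) and (7.3), and $X(1/3)$ attains it by (7.1).

Suppose that equality holds, so that $m_4=-\frac{49}{36}(g^2)_4$. Choose coordinates with $g=\sum_i\lambda_ip_i^2$. Then $m_4$ is invariant under sign changes of the coordinates. Hence every monomial of degree at most four with an odd exponent has average zero on $Y$.

Let $b\in\mathbb R^3$ be a unit vector orthogonal to $(1,1,1)$ and to $\lambda$, and put $\theta=\sum_ib_ip_i^2$. On $Y$ we have
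$$p_i^2=\tfrac13+b_i\theta,\qquad|\theta|\le1,$$
and $\theta$ has average zero. Let $\nu$ be the average of $\theta^2$. Then $p_i^2p_j^2$ has average $\frac19+\nu b_ib_j$. Using $\sum_i b_i^4=\frac12$, we obtain
$$\frac1{64}\sum_{i,j}(y_i\cdot y_j)^4=3\sum_{i,j}\big(\tfrac19+\nu b_ib_j\big)^2-2\sum_i\big(\tfrac19+\nu b_i^2\big)^2=\tfrac{19}{81}+2\big(\nu-\tfrac19\big)^2.$$
The left side also equals $\frac15+\frac8{315}\|m_4\|^2=\frac{19}{81}$. Thus $\nu=1/9$.

The eight functions $1$, $p_i$, $\theta$ and $p_ip_j$ with $i<j$ are orthogonal on $Y$. Their mean squares are $1$, $\frac13$, $\frac19$ and $\frac19(1+b_ib_j)>0$. After normalization, their values on $Y$ form an orthogonal $8\times8$ matrix. Its rows are unit vectors, so at every point of $Y$,
$$4+9\theta^2+\sum_{i<j}\frac{(1+3b_i\theta)(1+3b_j\theta)}{1+b_ib_j}=8.\tag{7.6}$$

Put $e=b_1b_2b_3$. The numbers $b_k$ are the roots of $x^3-x/2-e$, whose discriminant gives $e^2\le1/54$. The logarithmic derivative of this cubic at $\mathrm i/\sqrt2$ gives
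$$\sum_k\frac1{b_k^2+1/2}=\frac2{e^2+1/2},\qquad\sum_k\frac{b_k}{b_k^2+1/2}=-\frac{2e}{e^2+1/2}.$$
Since $1+b_ib_j=b_k^2+\frac12$ for $\{i,j,k\}=\{1,2,3\}$, equation (7.6) becomes
$$e\,(18e\theta^2+3\theta-2e)=0.$$
Suppose that $e\ne0$. The two roots in $\theta$ then have opposite signs, and their sum has modulus $1/(6|e|)>1$. At most one of them lies in $[-1,1]$, so $\theta$ is constant on $Y$. This contradicts its average being zero and $\nu=1/9$.

Hence $e=0$, say $b_3=0$. Then $p_3^2=1/3$ on $Y$, and $g=\pm\sqrt5P_2(p_3)$. So $m_4=-\frac72P_4(p_3)$, in agreement with (7.1) for $a=1/3$. Lemma 7.1 completes the proof. ∎

### 7.4. The flat limit

*Proof of Theorem 1.5.* By Taylor's theorem, $v(\varepsilon(2-2t))$ is a quartic polynomial in $t$ up to an error $o(\varepsilon^4)$ in $C^2([-1,1])$. For $1\le k\le4$, the $k$th Legendre coefficient of this polynomial is asymptotic to a positive multiple of $\varepsilon^k$. After an affine normalization, the energy is therefore
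$$F_\varepsilon=\sum_{k=1}^3M_k\|m_k\|^2+\|m_4\|^2+o(1),$$
where $M_1,M_2,M_3\to\infty$ and the error tends to zero in $C^2((\mathbb S^2)^8)$.

Let $a_\varepsilon$ minimize $F_\varepsilon(X(a))$ on $[1/4,1/2]$, and put $X_\varepsilon=X(a_\varepsilon)$. By (7.1), we have $a_\varepsilon\to1/3$. For small $\varepsilon$, the derivative in $a$ thus vanishes at $a_\varepsilon$. This shows that $M_2\,m_2(X_\varepsilon)$ is bounded. By (3.2), it also shows that $X_\varepsilon$ is a critical point of $F_\varepsilon$.

Suppose that the theorem fails. Along a sequence $\varepsilon\to0$, we then find $Y_\varepsilon$ aligned with $X_\varepsilon$ such that $R_\varepsilon=\|Y_\varepsilon-X_\varepsilon\|>0$ and
$$F_\varepsilon(Y_\varepsilon)\le F_\varepsilon(X_\varepsilon)\le F_\varepsilon(X(1/3))=\tfrac{49}{36}+o(1).$$
By Proposition 7.2, every limit point of $Y_\varepsilon$ is congruent to $X(1/3)$, so $R_\varepsilon\to0$. Passing to a subsequence, we may assume that $(Y_\varepsilon-X_\varepsilon)/R_\varepsilon$ tends to a unit vector $z\in V$ at $X(1/3)$, and that $M_2\,m_2(X_\varepsilon)$ tends to a harmonic $g$. The functions
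$$\Lambda_\varepsilon=F_\varepsilon-\sum_{k=1}^3M_k\|m_k-m_k(X_\varepsilon)\|^2$$
are critical at $X_\varepsilon$. Up to additive constants, they converge in $C^2$ to $\Lambda=\|m_4\|^2+2\langle g,m_2\rangle$. Therefore
$$0\ge\sum_{k=1}^3M_k\frac{\|m_k(Y_\varepsilon)-m_k(X_\varepsilon)\|^2}{R_\varepsilon^2}+\tfrac12D^2\Lambda[z,z]+o(1).$$
It follows that $D^2\Lambda[z,z]\le0$ and that $Dm_k[z]=0$ for $k\le3$. The latter means that $\sum_j\nabla f(x_j)\cdot z_j=0$ for every polynomial $f$ of degree at most three.

We apply this to three kinds of test functions, each of which detects a single mode of Section 3.2.

- The products of $p_3^2-\frac13$ with $1$, $\bar w$ and $p_3$ give $\eta=0$ in modes $0$, $1$ and $4$.
- The powers $\bar w^k$ give $\xi+\zeta=0$ in modes $k=1,2,3$.
- The function $p_3w^2$ gives $(1-3a)\eta+2h\xi=0$ in mode $2$, that is, $\xi=0$.

Since $z$ is orthogonal to the rotations, only its $\xi$-component in mode $4$ remains. Thus $z$ is tangent to the path that rotates the two squares through opposite angles $\pm\vartheta$.

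Along this path $m_2$ is constant. The moment $m_4$ changes only through $\sum_j w(x_j)^4=8\mathrm ir^4\sin4\vartheta$. Hence $\Lambda=\text{const}+C\sin^24\vartheta$ with $C>0$. This gives $D^2\Lambda[z,z]>0$, a contradiction. ∎
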